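\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title{Existence and uniqueness of singular solutions of semilinear elliptic equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujishima, Ioku, Ruf, and Terraneo recently constructed radial singular
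solutions of $-\Delta u=f(u)$ in the plane under asymptotic conditions on $f$,
$f'$ and $f''$. We show that existence requires no such condition: every $f$
that is continuous and positive near infinity admits a radial singular
solution, in every dimension $N\ge2$. In the plane, we characterize the $f$ for
which such a solution is distributional across the origin, and we determine the
singular profile under weaker hypotheses than before. We then prove a conjecture
of Kikuchi and Kumagai. Under a mild non-oscillation condition on $f$, the radial
singular solution is unique for Trudinger--Moser supercritical growth, whereas
subcritical growth gives a two-parameter family. An example shows that the
exponent in this condition is optimal. For every positive $f$ in a Hardy field,
uniqueness holds if and only if $s^{-2}\log f(s)\to\infty$.
\end{abstract}

\section{Introduction}

The subject of this paper is the set of positive radial solutions
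$u\in C^2(B_R\setminus\{0\})$ of
\begin{equation}\label{eq:P}
 -\Delta u=f(u)\quad\text{in }B_R\setminus\{0\}\subset\R^2,
 \qquad \lim_{|x|\to0}u(x)=\infty .
\end{equation}
We call them \emph{singular solutions}, and we identify two of them if they
agree near the origin. Our aim is to remove the asymptotic hypotheses from the
existence theorem of \cite{FIRT26} and to decide when the singular solution is
unique.

If $f$ grows at most exponentially, a singular solution carries a Dirac mass at
the origin, and for faster growth it does not \cite{BM,DGP,GGP}. In the second
case existence is delicate. Particular nonlinearities were treated in
\cite{DGP,GGP,IRT,IKNW}, and Kumagai \cite{Ku} obtained singular solutions as
limits of regular ones under a supercriticality condition. Fujishima, Ioku, Ruf,
and Terraneo \cite{FIRT25} constructed solutions with a prescribed profile for
$f$ close to an explicit model. Kikuchi and Kumagai \cite{KK} did so under bounds
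on five derivatives of $\log f$. Most recently, \cite{FIRT26} removed the
convergence-rate condition $(f_3)$ of \cite{FIRT25}.

Less is known about the number of singular solutions. For $N\ge3$ there is only
one when $f$ is Sobolev supercritical \cite{MN}. In the plane, Kikuchi and
Kumagai \cite[Remark~1.1(5)]{KK} conjectured uniqueness for $f$ supercritical in
the Trudinger--Moser sense, and infinitely many singular solutions for
subcritical $f$.

Our first result assumes nothing about the growth, monotonicity or
differentiability of $f$.

\begin{theorem}\label{thm:exist}
Let $N\ge2$, and let $f$ be continuous and positive on $[s_0,\infty)$. There are
a ball $B_R\subset\R^N$ and a radially decreasing
$u\in C^2(\overline B_R\setminus\{0\})$ such that
\[
 -\Delta u=f(u)\ \text{ in }B_R\setminus\{0\},\qquad
 u=s_0\ \text{ on }\partial B_R,\qquad \lim_{|x|\to0}u(x)=\infty .
\]
\end{theorem}

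From now on $N=2$, except in the proof of this theorem, and $r=|x|$. We say that
there is an \emph{open family} of singular solutions if, for some level $s_1$,
the pairs $(r,u_r(r))$ at which singular solutions cross $s_1$ fill a nonempty
open subset of $\R^2$.

\begin{corollary}\label{cor:global}
Let $f\in C([0,\infty))$ be nonnegative, and positive near infinity. For some
$R>0$ there is a singular solution that vanishes on $\partial B_R$. If
\begin{equation}\label{eq:super}
 \int_0^\infty e^{-cs}f(s)\,ds=\infty\quad\text{for every }c>0,
\end{equation}
then every singular solution satisfies $-\Delta u=f(u)$ in $\mathcal D'(B_R)$.
If \eqref{eq:super} fails, then none does, and there is an open family of
singular solutions.
\end{corollary}

Thus \eqref{eq:super} is necessary and sufficient for a singular solution
without Dirac mass to exist. The statements about the Dirac mass are known for
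essentially monotone $f$ \cite{DGP,GGP}; the new point is existence.

To describe the solutions we need some regularity. As in \cite{FIRT26}, consider
\begin{description}
\item[$(f_1)$] For large $s$, $f$ is $C^2$, $f>0$, $f'>0$, and
$F(s):=\int_s^\infty dt/f(t)<\infty$.
\end{description}
We use $w=-\log F(s)$ as a variable, write a dot for $d/dw$, and set
\[
 h=fF=\frac{ds}{dw},\qquad k=1-f'F=-\frac{\dot h}h,\qquad
 a=-\frac{\dot k}k,\qquad b=\frac ak .
\]
The quantities $B_1,B_2$ of \cite{FIRT25,FIRT26} are given by $1/B_1=wk$ and
$1/B_2=w^2ak$. The second hypothesis of those papers therefore reads
\begin{description}
\item[$(f_2)$] $wk\to1/B$ for some $B\in[1,\infty)$, and $wa\to1$ as $w\to\infty$.
\end{description}
In this case $b\to B$. For $f=e^{s^p}$ one has $B=p/(p-1)$, so $B<2$ is the
supercritical range.

For each $B$ there is a model nonlinearity $g$, satisfying $(f_1)$ and $(f_2)$,
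with an explicit singular solution along which
$\int_u^\infty dt/g(t)=\frac B4r^2(1+\log r^{-2})$; see
\cite[(1.5)--(1.7)]{FIRT26}. Let $k_g,a_g$ be the functions $k,a$ for $g$. Define
$\widetilde u$ by $F(\widetilde u)=\frac B4r^2(1+\log r^{-2})$, and let
$R_1(r)=w|k-k_g|$ and $R_2(r)=w^2|ak-a_gk_g|$, evaluated at
$w=-\log F(\widetilde u(r))$. Under $(f_1)$ and $(f_2)$,
\cite[Theorem~1.1]{FIRT26} provides one singular solution with
\begin{equation}\label{eq:old}
 u(r)=\widetilde u(r)+O\Bigl(f(\widetilde u)F(\widetilde u)
 \sup_{0<t\le r}(R_1(t)+R_2(t))\Bigr).
\end{equation}

We keep only half of $(f_2)$, so that $B$ may be infinite or fail to exist:
\begin{description}
\item[$(f_2')$] $k>0$ for large $w$, and $wa\to1$.
\end{description}
This implies $k=w^{-1+o(1)}$. A \emph{comparison function} is a $C^2$ function
$\bar a(w)$ with $w\bar a\to1$, $\dot{\bar a}=O(w^{-2})$ and
$\ddot{\bar a}=O(w^{-3})$, for instance $\bar a=1/w$. To it we associate
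\[
 \delta(w)=\sup_{\tau\ge w}\Bigl(\tau|a(\tau)-\bar a(\tau)|+\frac1\tau
 +\frac1{\tau^2k(\tau)}\Bigr),
\]
which tends to zero. Finally, define $\widehat u(r)$ and $\widehat w(r)$ for
small $r$ by
\[
 4F(\widehat u)\bigl(1-f'(\widehat u)F(\widehat u)\bigr)=r^2,\qquad
 \widehat w=-\log F(\widehat u).
\]

\begin{theorem}\label{thm:profile}
Assume $(f_1)$ and $(f_2')$. There is a singular solution such that, for every
comparison function,
\begin{equation}\label{eq:new}
 u=\widehat u+O\bigl(f(\widehat u)F(\widehat u)\,\delta(\widehat w)\bigr),
 \qquad \frac{-ru_r}{2f(u)F(u)}\longrightarrow1\qquad(r\downarrow0).
\end{equation}
If $(f_2)$ holds, this solution also satisfies \eqref{eq:old}.
\end{theorem}

The next theorem says when there are other singular solutions. In the borderline
case $B=2$ we use the following condition.
\begin{description}
\item[$(f_*)$] For large $w$, the function $2-b$ is positive and nonincreasing
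and $(2-b)(\log w)^2$ is nondecreasing. Moreover $\int^\infty(2k-a)\,dw=\infty$.
\end{description}

\begin{theorem}\label{thm:class}
Assume $(f_1)$.
\begin{enumerate}
\item[\rm(i)] Assume $(f_2)$, with either $B<2$, or $B=2$ and $(f_*)$. Then every
singular solution satisfies \eqref{eq:old} and \eqref{eq:new}. If in addition
$\delta(w)=o(w^{-1/4})$ for some comparison function, then there is exactly one
singular solution.
\item[\rm(ii)] Assume $(f_2')$ and $\int^\infty(2k-a)_+\,dw<\infty$, as is the
case under $(f_2)$ with $B>2$. Then there is an open family of singular
solutions. If $h\to0$, in particular under $(f_2)$, almost every member of this
family violates even the bound $u=\widehat u+O(f(\widehat u)F(\widehat u))$.
\end{enumerate}
\end{theorem}

The condition on $\delta$ follows from $(f_3)$ of \cite{FIRT25}, and also from
the hypotheses of \cite{KK}; see Remark~\ref{rem:f3} and
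Proposition~\ref{prop:KK}. Hence the conjecture of Kikuchi and Kumagai holds in
the class for which it was posed. It is false under $(f_1)$ and $(f_2)$ alone,
and the exponent $1/4$ cannot be lowered.

\begin{proposition}[A resonant nonlinearity]\label{prop:sharp}
For each $\theta<1/4$ there is a smooth $f$ which satisfies $(f_1)$, $(f_2)$ with
$1<B<2$, and $\delta(w)=O(w^{-\theta})$ for $\bar a=1/w$, and which has at least
two singular solutions.
\end{proposition}

For nonlinearities that do not oscillate the answer is complete. Recall that a
Hardy field is a field of germs of real functions at $+\infty$ that is closed
under differentiation. Every function built from $s$ and real constants by field
operations, $\exp$ and $\log$ belongs to one.

\begin{corollary}\label{cor:hardy}
Let $f>0$ belong to a Hardy field. If $s^{-2}\log f(s)\to\infty$, there is exactly
one singular solution. Otherwise there is an open family of them.
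\end{corollary}

Outside Hardy fields, we leave open the case $B=2$ when neither part of
Theorem~\ref{thm:class} applies. We also do not settle the endpoint
$\delta=O(w^{-1/4})$.

The proof of Theorem~\ref{thm:exist} is topological. If there were no singular
solution, the Cauchy data of the regular solutions would form a compact
one-to-one image of a half-line in the sphere, with connected complement, and no
such set exists. For the other theorems we pass to the variable $w$, which comes
from the transformation of Fujishima and Ioku \cite{FI}. The equation becomes a
slowly varying system of Lotka--Volterra type. Near its rest point we use the
method of \cite{FIRT26}, namely terminal value problems and an energy with a
cross term. The profile $\widehat u$ agrees to leading order with the two-term
approximation in \cite{KK}. Far from the rest point, solutions bounce in the way
described by McLeod and McLeod \cite{MM} and Naimen \cite{Na}. We control them by
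an exact identity, \eqref{eq:Ldot} below, in which the sign of $2-b$ is visible.
That a Lyapunov function should lead to uniqueness was suggested in \cite{KK}.

Section~\ref{sec:proof} proves the three theorems, Corollary~\ref{cor:global} and
Proposition~\ref{prop:sharp}. Section~\ref{sec:examples} deals with Hardy fields
and the class of \cite{KK}. We write $A\simeq A'$ if $A/A'\to1$, and
$A\asymp A'$ if $A/A'$ lies between two positive constants.

\section{Proofs of the main results}\label{sec:proof}

\subsection{Existence for an arbitrary nonlinearity}

We begin with a fact of plane topology. Compact one-to-one images of a half-line
have been studied in depth \cite{Nad}, and we claim no novelty for it. The proof
uses Janiszewski's theorem \cite[\S61.I]{Kur}: \emph{if two continua in $S^2$
have disconnected intersection, then their union separates $S^2$.}

\begin{lemma}\label{lem:top}
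If $\Gamma:[0,\infty)\to S^2$ is continuous and injective and has compact image
$Y$, then $S^2\setminus Y$ is disconnected.
\end{lemma}

\begin{proof}
Suppose it is connected. The continua $Y_K=\overline{\Gamma([K,\infty))}\subset Y$
decrease with $K$, so they have a common point $\Gamma(\alpha_0)$. For
$K>\alpha_0$, the arc $\Gamma([0,K])$ and $Y_K$ have union $Y$, so their
intersection is connected. It contains $\Gamma(\alpha_0)$ and $\Gamma(K)$, hence
also $\Gamma([\alpha_0,K])$. Therefore $Y_K=Y_{\alpha_0}$ for all $K>\alpha_0$.

For each integer $n>\alpha_0$, the set $\Gamma([n+1,\infty))$ is thus dense in
$Y_{\alpha_0}$, and it is disjoint from $\Gamma([0,n])$. So the closed sets
$Y_{\alpha_0}\cap\Gamma([0,n])$ are nowhere dense in the compact space
$Y_{\alpha_0}$. Since they cover it, this contradicts Baire's theorem.
\end{proof}

Let $N\ge2$ and let $f$ be as in Theorem~\ref{thm:exist}. After a translation,
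$s_0=0$. For a radial solution put $\beta=-r^{N-1}u_r$. Where $\beta>0$ we may
take $s=u$ as the independent variable, and the equation is equivalent to
\begin{equation}\label{eq:level}
 \frac{dr}{ds}=-\frac{r^{N-1}}\beta,\qquad
 \frac{d\beta}{ds}=-\frac{r^{2N-2}f(s)}\beta,\qquad
 (r,\beta)\in\cQ:=(0,\infty)^2 .
\end{equation}
The right side is smooth in $(r,\beta)$, so the Cauchy problem for
\eqref{eq:level} is uniquely solvable although $f$ is only continuous. Solutions
with $u(T)=\alpha$ and $u_r(T)=0$ are described by
\begin{equation}\label{eq:terminal}
 u(r)=\alpha-\int_T^rt^{1-N}\int_T^t\tau^{N-1}f(u(\tau))\,d\tau\,dt
 \qquad(r\ge T).
\end{equation}

\begin{lemma}\label{lem:terminal}
For $T\ge0$ and $\alpha>0$, equation \eqref{eq:terminal} has a solution with a
first zero $R$, and it is unique on $[T,R]$. The map
$\Phi(T,\alpha)=(R,\beta(R))$ from $[0,\infty)\times(0,\infty)$ to $\cQ$ is
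continuous and injective. If $T=0$, then $R\to0$ as $\alpha\to0$.
\end{lemma}

\begin{proof}
Redefine $f$ to be constant on $(-\infty,0]$ and on $[\alpha+1,\infty)$, so that
$0<c\le f\le C$. Schauder's theorem gives a solution on $[T,\infty)$. It decreases
strictly to $-\infty$, and $\alpha\ge cR^2/(2N)$ if $T=0$.

By \eqref{eq:level} it suffices to prove uniqueness near $T$. Describe two
solutions by functions $r_i,\beta_i$ of $\sigma=\alpha-u$. If $T>0$, then
\[
 \beta_i^2=2\int_0^\sigma r_i^{2N-2}f(\alpha-t)\,dt\asymp\sigma,\qquad
 r_i=T+\int_0^\sigma\frac{r_i^{N-1}}{\beta_i}\,dt .
\]
With $d(\sigma)=\sup_{(0,\sigma]}|r_1-r_2|$, the first formula gives
$|\beta_1^{-1}-\beta_2^{-1}|\le Cd/\sqrt\sigma$, and then the second gives
$d\le C\sqrt\sigma\,d$. Hence $d=0$ for small $\sigma$.

If $T=0$, then $\beta_i\simeq f(\alpha)r_i^N/N$ and
$\sigma\simeq f(\alpha)r_i^2/(2N)$ as $\sigma\downarrow0$. Consequently
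\[
 \frac{d\log r_i}{d\log\sigma}=\frac{\sigma r_i^{N-2}}{\beta_i}\to\frac12,\qquad
 \frac{d\log\beta_i}{d\log\sigma}
 =\frac{\sigma r_i^{2N-2}f(\alpha-\sigma)}{\beta_i^2}\to\frac N2 .
\]
The vector $z=(\log(r_1/r_2),\log(\beta_1/\beta_2))$ tends to zero and satisfies
\[
 \frac{dz}{d\log\sigma}=
 \left[\begin{pmatrix}(N-2)/2&-1/2\\ N(N-1)&-N\end{pmatrix}+o(1)\right]z .
\]
The matrix has eigenvalues $-1$ and $-N/2$. So some positive definite quadratic
form of $z$ is nonincreasing in $\sigma$ for small $\sigma$. As it tends to zero
when $\sigma\downarrow0$, we get $z=0$.

Continuity of $\Phi$ follows from uniqueness, the Arzel\`a--Ascoli theorem and
$u_r(R)<0$. It is injective because the maximal solution of \eqref{eq:level}
starting from $\Phi(T,\alpha)$ at $s=0$ ends at $s=\alpha$, with $r\to T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Solve \eqref{eq:level} from a point of $\cQ$ at $s=0$, on the maximal interval
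$[0,m)$. Both $r$ and $\beta$ decrease; let $T\ge0$ be the limit of $r$. If
$m=\infty$, then $T=0$ because $|dr/ds|\ge T^{N-1}/\beta(0)$, and the inverse of
$s\mapsto r$ is the required solution. If $m<\infty$, then $\beta\to0$.
Otherwise $d\log r/ds$ would be bounded and the solution would stay in a compact
subset of $\cQ$. So in this case $u$ solves \eqref{eq:terminal} with $\alpha=m$,
and the initial point is $\Phi(T,m)$.

Suppose that the theorem fails. Then $\Phi$ is a continuous bijection onto $\cQ$.
Identify the one-point compactification $\cQ\cup\{\infty\}$ with $S^2$. The set
$O=\Phi((0,\infty)^2)$ is connected, and it is open by invariance of domain. Put
$\Gamma(\alpha)=\Phi(0,\alpha)$ for $\alpha>0$, and $\Gamma(0)=\infty$. By
Lemma~\ref{lem:terminal}, $\Gamma:[0,\infty)\to S^2$ is continuous and injective.
Its image is the compact set $S^2\setminus O$, which contradicts
Lemma~\ref{lem:top}.
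\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
For $N=2$, system \eqref{eq:level} reads $d\log r/ds=-1/\beta$,
$d\beta^2/ds=-2r^2f$. Apply Theorem~\ref{thm:exist} with $s_0$ large. As $s$
decreases, $\beta$ does not decrease, so the solution continues down to $s=0$.

For any singular solution, $\beta$ is nondecreasing in $r$, and it is positive
because $u\to\infty$. Let $\beta_*\ge0$ be its limit at the origin. Then $f(u)$ is
integrable near the origin, $u=O(|\log r|)$, and $-\Delta u-f(u)$ is $2\pi\beta_*$
times the Dirac mass. Moreover
\[
 \beta(s)^2=\beta_*^2+2\int_s^\infty r(t)^2f(t)\,dt .
\]
If $\beta_*>0$, then $r(s)\ge c\,e^{-s/\beta_*}$, so \eqref{eq:super} fails.

Conversely, let $\int_0^\infty e^{-2cs}f\,ds<\infty$ and suppose that
$\beta_*=0$. For large $s$ we have $\beta\le1/c$, hence
$r(t)\le r(s)e^{-c(t-s)}$ for $t\ge s$, and so $\beta(s)\le Cr(s)e^{cs}$. Then
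$-dr/ds\ge e^{-cs}/C$ and $r(s)\ge e^{-cs}/(cC)$. But $\beta\to0$ gives
$r(s)=O(e^{-2cs})$, a contradiction.

Finally, in this case take $1/(2c)<\beta(0)<1/c$ and $r(0)$ small. Then
$r\le r(0)e^{-cs}$ and
$\beta^2\ge\beta(0)^2-2r(0)^2\int_0^\infty e^{-2cs}f\,ds>0$. So all these data
give singular solutions.
\end{proof}

\subsection{A planar system and the singular profile}

Assume $(f_1)$ and $(f_2')$. From here on $w$ is large. With $\rho=\log(4/r^2)$
the equation is $u_{\rho\rho}+e^{-\rho}f(u)=0$. A singular solution is concave
and unbounded in $\rho$, so $u_\rho>0$ and we may use $w=-\log F(u)$ as the
independent variable. Put
\[
 p=\frac{dw}{d\rho}=\frac{-ru_r}{2h},\qquad Z=e^{w-\rho}=\frac{r^2}{4F(u)},\qquad
 e^\xi=\frac Z{kp^2}.
\]
Since $u_\rho=hp$ and $f=he^w$, we obtain
\begin{equation}\label{eq:Zp}
 \dot Z=Z\Bigl(1-\frac1p\Bigr),\qquad \dot p=kp-\frac Zp,
\end{equation}
or equivalently
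\begin{equation}\label{eq:LV}
 \dot\xi=1+a-\frac1p+2k(e^\xi-1),\qquad \dot p=-kp(e^\xi-1).
\end{equation}
Conversely, a solution of \eqref{eq:LV} with $p>0$ on a half-line gives a
solution $u$ that increases to infinity. By concavity $\rho\to\infty$ along it,
so $u$ is a singular solution.

Fix a comparison function and set $\bar v=1+\bar a$, $\phi=\dot{\bar v}/\bar v$,
$\bar x=1+\phi/k$. Then $\phi=O(w^{-2})$, $\dot\phi=O(w^{-3})$ and $\bar x\to1$.
In the unknowns $\eta=\xi-\log\bar x$ and $\nu=-\log(p\bar v)$, system
\eqref{eq:LV} becomes
\begin{gather}
 \dot\eta=-\bar v(e^\nu-1)+2k\bar x(e^\eta-1)+I,\qquad
 \dot\nu=k\bar x(e^\eta-1),\label{eq:etanu}\\
 I=a-\bar a+2\phi-\frac{\dot\phi+a\phi}{k+\phi}.\label{eq:I}
\end{gather}
Let $\delta_0(w)=\sup_{\tau\ge w}\tau|I(\tau)|$, so that $\delta_0\le C\delta$. Let
\[
 \cA=(\eta^2+\nu^2/k)^{1/2},\qquad \Psi(t)=e^t-1-t .
\]
The next lemma is the counterpart of \cite[Lemma~2.2]{FIRT26}.

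\begin{lemma}\label{lem:local}
There are $w_0,\mu,C>0$ such that every solution of \eqref{eq:etanu} with
$\cA\le1$ on an interval $[w,M]\subset[w_0,\infty)$ satisfies
\[
 \cA(w)^2\le C(w/M)^\mu\cA(M)^2+C\delta_0(w)^2 .
\]
\end{lemma}

\begin{proof}
Put $K=k\bar x/\bar v$. Then $K\simeq k$ and $-\dot K/K\simeq1/w$. Define
\[
 E=\Psi(\eta)+\frac{\Psi(\nu)}K+\frac{\eta\nu}{4wK}.
\]
Since $|\nu|\le\sqrt k\,\cA$ and $w\sqrt k\to\infty$, we have $E\asymp\cA^2$. The
same facts and \eqref{eq:etanu} give
\begin{align*}
 \frac d{dw}\Bigl(\Psi(\eta)+\frac{\Psi(\nu)}K\Bigr)
 &=2k\bar x(e^\eta-1)^2+I(e^\eta-1)+\frac{1+o(1)}{2w}\,\frac{\nu^2}k,\\
 \frac d{dw}\,\frac{\eta\nu}{wK}
 &=\frac1w\Bigl(\eta(e^\eta-1)-\frac{\nu^2}k+o(\cA^2)\Bigr)+o(|I|\cA).
\end{align*}
As $\eta(e^\eta-1)\ge\eta^2/2$ for $|\eta|\le1$, it follows that
\[
 \dot E\ge\frac{\cA^2}{10w}-C|I|\cA\ge\frac\mu wE-\frac Cw\delta_0^2
\]
for some $\mu>0$. Multiply by $w^{-\mu}$, integrate over $[w,M]$, and use that
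$\delta_0$ is nonincreasing.
\end{proof}

\begin{lemma}\label{lem:asymp}
Suppose that a solution of \eqref{eq:LV} on a half-line satisfies
\begin{equation}\label{eq:small}
 \xi\to0,\qquad p-1=o(\sqrt k).
\end{equation}
Then $\cA\le C\delta_0$ for every comparison function, and \eqref{eq:new} holds.
Under $(f_2)$, so does \eqref{eq:old}.
\end{lemma}

\begin{proof}
For any comparison function, \eqref{eq:small} is equivalent to $\cA\to0$. Letting
$M\to\infty$ in Lemma~\ref{lem:local} gives $\cA\le C\delta_0$. Hence
\begin{equation}\label{eq:logZ}
 w-\rho(w)=\log Z=\log(k+\phi)-2\log\bar v+O(\delta_0)=\log k+O(\delta).
\end{equation}
By definition, $\widehat w-\log k(\widehat w)=\log(4/r^2)$. So \eqref{eq:logZ}
says that $u$ reaches the level $\widehat u(r)$ at
$\rho=\log(4/r^2)+O(\delta(\widehat w))$. Since $p\to1$, we get
$-\log F(u(r))=\widehat w+O(\delta(\widehat w))$. As $ds/dw=h$ and
$\dot h/h\to0$, this proves \eqref{eq:new}.

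Now assume $(f_2)$. The explicit solution for $g$ has $1/p=1+\bar a$, where
$\bar a=1/\log r^{-2}$ is viewed as a function of $w$. Here $w\bar a\to1$ and
$\dot{\bar a}=-\bar a^2(1+\bar a)$, so $\bar a$ is a comparison function. For the
model and this $\bar a$ we have $\nu\equiv0$, hence $\eta\equiv0$ and $I\equiv0$.
Thus \eqref{eq:I} vanishes when $(k,a)$ is replaced by $(k_g,a_g)$, and therefore
\begin{equation}\label{eq:IR}
 |I|\le C|a-a_g|+\frac Cw|k-k_g|\le\frac Cw(R_1+R_2).
\end{equation}
For the model, $\log Z=\log(k_g+\phi)-2\log\bar v$. By \eqref{eq:logZ}, the
functions $\rho(w)$ for $u$ and for $\widetilde u$ differ by $O(R_1+\delta_0)$.
The argument of the previous paragraph now gives \eqref{eq:old}.
\end{proof}

\begin{remark}\label{rem:f3}\rm
For the last choice of $\bar a$, formulas \eqref{eq:I} and \eqref{eq:IR} show
that $\delta=o(w^{-1/4})$ whenever $R_1+R_2=o(|\log r|^{-1/4})$. Condition $(f_3)$
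of \cite{FIRT25} is the stronger requirement $R_1+R_2=o(|\log r|^{-1/2})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Take $\bar a=1/w$, and enlarge $w_0$ in Lemma~\ref{lem:local} so that
$C\delta_0(w_0)^2<1/4$. For $M>w_0$, solve \eqref{eq:etanu} backwards from
$\eta(M)=\nu(M)=0$. By the lemma $\cA$ never reaches $1$. So the solution exists
on $[w_0,M]$ and satisfies $\cA^2\le C\delta_0^2$ there. Its values at $w_0$
converge along a sequence $M\to\infty$. The limiting solution exists on
$[w_0,\infty)$ and obeys the same bound, so Lemma~\ref{lem:asymp} applies.
\end{proof}

\subsection{A global identity and the open family}

For a solution of \eqref{eq:LV} define
\[
 \cL=\tfrac12(p-1)^2+kp^2\Psi(\xi),\qquad D=kp^2\max\{-\xi,0\}.
\]
By \eqref{eq:LV}, the derivative of the first term of $\cL$ is
$-kp(p-1)(e^\xi-1)$. The derivative of the second is
$kp(p-1)(e^\xi-1)+kp^2\xi\,(a+2k(e^\xi-1))$. Hence
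\begin{equation}\label{eq:Ldot}
 \dot\cL=k^2p^2\,\xi\,(2e^\xi+b-2).
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{eq:D}
 D-kp^2\le kp^2\Psi(\xi)\le D+Z,\qquad kp^2\Psi(\xi)\le D\ \text{ if }\xi\le0 .
\end{equation}
Also $Z=kp^2-p\dot p$ by \eqref{eq:Zp}, so an integration by parts gives
\begin{equation}\label{eq:Zint}
 \int_{w_1}^{w_2}w^{-3/4}Z\,dw\le Cw_1^{-1/2}\qquad\text{if }p\le3
 \text{ on }[w_1,w_2].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}\,{\rm(ii)}]
Consider the open set of data at $w_0$ for which $\cL(w_0)<1/16$. As long as
$\cL\le1/8$ we have $1/2\le p\le3/2$, $D\le1$ and $\xi\le C\log w$. By
\eqref{eq:Ldot},
\[
 \dot\cL\le(2k-a)D\ \text{ if }\xi\le0,\qquad
 \dot\cL\le\xi(2kZ+akp^2)\le w^{-3/4}Z+w^{-3/2}\ \text{ if }\xi>0 .
\]
With \eqref{eq:Zint} we obtain
\[
 \cL(w)\le\cL(w_0)+\int_{w_0}^\infty(2k-a)_+\,dw+Cw_0^{-1/2}<\frac18
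\]
if $w_0$ is large. So all these solutions are global, and they form an open
family.

In the coordinates $(\log Z,p^2)$ the vector field \eqref{eq:Zp} has divergence
$2k$. Thus the flow preserves the measure $h^2\,d(\log Z)\,d(p^2)$. For each
integer $n$, the members of the family with $|\log(Z/k)|\le n$ for all $w\ge n$
form a set of measure at most $Cn\,h(w)^2$, for every large $w$. If $h\to0$, this
set is null. Finally, $u=\widehat u+O(f(\widehat u)F(\widehat u))$ implies that
$w-\widehat w$ is bounded, because $dh/ds\to0$. In that case $\log(Z/k)$ is
bounded too.
\end{proof}

\subsection{Rigidity and uniqueness}

In this subsection $(f_2)$ holds, so $k\asymp a\asymp1/w$, and $u$ is an
arbitrary singular solution.

\begin{lemma}\label{lem:bounds}
For large $w$ we have $Z\le p\le3$ and $Z\le1$.
\end{lemma}

\begin{proof}
The bounds on $Z$ are standard. Since $f$ increases,
$u_\rho\ge\int_\rho^\infty e^{-t}f(u(t))\,dt\ge e^{-\rho}f(u)$, which means
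$p\ge Z$. Dividing by $f(u)$ and integrating gives $F(u)\ge e^{-\rho}$, that is,
$Z\le1$.

By \eqref{eq:Zp}, the function $\frac12(p-1)^2+Z$ has derivative $kp(p-1)$.
Suppose $p>3$ at some point. Then this function exceeds $2$ for as long as $p>1$,
and since $Z\le1$ this forces $p>2$ from that point on. Hence $\dot Z\ge Z/2$,
contradicting $Z\le1$.
\end{proof}

\begin{lemma}\label{lem:flight}
Let $p<1/2$ on $(w_1,w_2)$, with $w_1$ large. Then $w_2<\infty$, and there is
$w_*\in[w_1,w_2]$ with $w_*\le2w_1$ such that $\xi>0$ on $(w_1,w_*)$, $\xi<0$ on
$(w_*,w_2)$, and
\begin{equation}\label{eq:flight}
 \log\frac{p(w'')}{p(w')}\ge\int_{w'}^{w''}k\,dw-1\qquad
 (w_*\le w'\le w''\le w_2).
\end{equation}
\end{lemma}

\begin{proof}
The function $y=\log(Z/k)=\xi+2\log p$ satisfies
$\dot y=1+a-1/p\le-1/(4p)\le-1/2$. Where $\xi\le0$ we have
$\dot\xi\le\dot y\le-1/2$, so $\xi$ can change sign only once, downwards. Where
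$\xi>0$ we have $e^{y/2}>p$, so $e^{y/2}$ decreases at rate at least $1/8$. Since
$e^{y/2}\le k^{-1/2}$, this lasts for a time $O(\sqrt{w_1})$ at most. Afterwards
$e^\xi\le e^{-(w-w_*)/2}$, and \eqref{eq:flight} follows from \eqref{eq:LV}. As
$\int^\infty k\,dw=\infty$, the interval is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}\,{\rm(i)}]
Put $\eps=2-b$, so that $0<\eps<2$ for large $w$. Steps 1--4 establish
\eqref{eq:small}, which by Lemma~\ref{lem:asymp} proves the first assertion.

\medskip\noindent\emph{Step 1: $\cL$ converges.}
By \eqref{eq:Ldot}, $\dot\cL\ge0$ if $\xi\ge0$, and
$\dot\cL=\eps kD-2k^2p^2|\xi|e^\xi$ if $\xi<0$. Thus
$\dot\cL\ge\eps kD-Cw^{-2}$. We have $\xi\ge-1$ along some sequence
$w\to\infty$, since otherwise $p\to\infty$ by \eqref{eq:LV}. Along it, $\cL$ is
bounded by \eqref{eq:D} and Lemma~\ref{lem:bounds}. Hence $\cL$ has a finite limit
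$\ell\ge0$, and
\begin{equation}\label{eq:S}
 S(w):=\int_w^\infty\eps kD\,d\tau\le\ell-\cL(w)+\frac Cw .
\end{equation}

\medskip\noindent\emph{Step 2: $\ell=0$ if $B<2$.}
The function $V=kp^2\xi(p-1)$ is bounded, because $kp^2|\xi|\le D+Z$. By
\eqref{eq:LV},
\[
 \dot V=kp(p-1)^2+O\bigl(k^2p^2(1+|\xi|)(1+e^\xi)\bigr).
\]
For $\xi\le0$ the error is $O(k^2+kD)$. For $\xi>0$ it is $O(kZ(1+\xi))$. In that
case $p\ge Z$ gives $e^\xi\le1/(kZ)$, so $Z\xi\le2Z\log(1/k)+k$. Together with
\eqref{eq:D} we obtain
\[
 kp\,\cL\le\tfrac12\dot V+CkD+C(kZ\log w+k^2).
\]
The last term is integrable by \eqref{eq:Zint}. Let $\chi=1$ if $B<2$, and
$\chi=\eps$ if $B=2$. Then $\chi$ is nonincreasing, $\chi\le C\eps$ and
$\int^\infty\chi k\,dw=\infty$. The integrals of $\chi\dot V$ are bounded, by the
second mean value theorem. So, by \eqref{eq:S}, the assumption $\ell>0$ implies
\begin{equation}\label{eq:kp}
 \int^\infty\chi kp\,dw<\infty,\qquad\text{and hence}\quad
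 \liminf_{w\to\infty}p=0 .
\end{equation}
If $B<2$, then $\dot p\le kp$ and \eqref{eq:kp} give $p\to0$. This contradicts
Lemma~\ref{lem:flight}.

\medskip\noindent\emph{Step 3: $\ell=0$ if $B=2$ and $(f_*)$ holds.}
Suppose $\ell>0$. Consider the components $J=(w_1,w_2)$ of $\{p<1/2\}$ on which
$\min p\le1/4$, with $w_1$ large. By Lemma~\ref{lem:flight} they are bounded, the
minimum $p_*$ is attained at $w_*$, and $\xi(w_*)=0$. Thus
$\cL(w_*)=\frac12(1-p_*)^2$, and \eqref{eq:kp} gives $\ell=1/2$. Since
$\cL\ge\frac12-p$, it follows from \eqref{eq:S} that
\begin{equation}\label{eq:pS}
 p\ge S-C/w .
\end{equation}
Let $J'$ be the part of $[w_*,w_2]$ on which $p$ rises from $1/4$ to $1/2$. On it
$D\ge\cL-\frac12(1-p)^2\ge1/5$ by \eqref{eq:D}. Also $\int_{J'}k\,dw\ge\log2$,
because $\dot p\le kp$. By $(f_*)$,
\begin{equation}\label{eq:gain}
 \int_{J'}\eps kD\,dw\ge\frac{\eps(w_2)}8\ge\frac c{(\log w_2)^2}.
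\end{equation}

We claim that $w_2\le w_*^2$. If not, put $w=\sqrt{w_2}>w_*$. As
$k\simeq1/(2w)$, \eqref{eq:flight} gives $p(w)\le w_2^{-1/5}$, so $w$ lies to the
left of $J'$. Then \eqref{eq:pS} and \eqref{eq:gain} give
$p(w)\ge c(\log w_2)^{-2}-Cw_2^{-1/2}$, which is incompatible with the upper
bound.

Therefore $w_2\le w_1^3$, and $(f_*)$ yields $\eps(w_1)\le9\eps(w_2)$. Moreover
$S(w_*)\ge c(\log w_*)^{-2}$, so $p_*\ge S(w_*)/2$ by \eqref{eq:pS}.
Lemma~\ref{lem:flight} now gives $\int_Jk\,dw\le C\log(1/S(w_*))$. Using
\eqref{eq:gain} and the monotonicity of $S$, we find
\[
 \int_J\eps k\,dw\le C\eps(w_2)\log\frac1{S(w_*)}
 \le C\int_{J'}|\dot S|\log\frac1S\,dw .
\]
The sum over all $J$ is finite, since $\log(1/S)$ is integrable in $S$ near $0$.
Outside these intervals $p>1/4$, and \eqref{eq:kp} applies. Hence
$\int^\infty\eps k\,dw<\infty$, contrary to $(f_*)$.

\medskip\noindent\emph{Step 4: $\cL=o(k)$.}
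We now know that $\cL\to0$, so $p\to1$. Put $\cK=\cL+\frac B2k(p^2-1)$. By
\eqref{eq:LV} and \eqref{eq:Ldot},
\[
 \dot\cK=k^2p^2\Bigl[\eps\,\xi(e^\xi-1)+b(\xi e^\xi-e^\xi+1)+(b-B)(e^\xi-1)\Bigr]
 -\frac B2ak(p^2-1).
\]
The first term in the bracket is nonnegative. The sum of the other two is
smallest at $\xi=(B-b)/b$, where it is $o(1)$. So $\dot\cK\ge-o(w^{-2})$. Since
$\cK\to0$, we get $\cK\le o(k)$, and hence $\cL=o(k)$. This is \eqref{eq:small}.

\medskip\noindent\emph{Step 5: uniqueness.}
Let $\delta=o(w^{-1/4})$, and let $(\eta_i,\nu_i)$, $i=1,2$, correspond to two
singular solutions. Put $\omega=\sqrt k$ and $n_i=\nu_i/\omega$. By
Lemma~\ref{lem:asymp}, $|\eta_i|+|n_i|=o(w^{-1/4})$, and so
$\omega(\eta_i^2+n_i^2)=o(1/w)$. Also $I=o(1/w)$ and $\bar x,\bar v=1+O(1/w)$.
Let $\eta=\eta_1-\eta_2$ and $n=n_1-n_2$ be the differences, and let
$\eta_0,n_0$ be the arithmetic means. From \eqref{eq:etanu},
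\begin{align*}
 \dot\eta&=-\omega n+2k\eta+o(1/w)(|\eta|+|n|),&
 \dot\eta_0&=-\omega n_0+o(1/w),\\
 \dot n&=\omega(1+\eta_0)\eta+\tfrac a2n+o(1/w)|\eta|,&
 \dot n_0&=\omega\eta_0+o(1/w).
\end{align*}
Write $Q=\eta^2+n^2$ and $Q_1=\eta_0(\eta^2-n^2)+n_0\eta n=o(Q)$. Then
\[
 \dot Q=2\omega\eta_0\eta n+4k\eta^2+an^2+o(Q/w),\qquad
 \dot Q_1=-3\omega\eta_0\eta n+o(Q/w).
\]
Thus $Q+\frac23Q_1\simeq Q$ has derivative $4k\eta^2+an^2+o(Q/w)\ge0$ for large
$w$. It is nonnegative and tends to zero, so it vanishes for large $w$. The two
solutions therefore coincide. Existence follows from Theorem~\ref{thm:profile}.
\end{proof}

\subsection{Failure of uniqueness by resonance}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume $1/6<\theta<1/4$. Any smooth $k>0$ on $[w_0,\infty)$ with
$wk\le0.9$ and $w_0\ge1$ comes from a nonlinearity satisfying $(f_1)$: put
$h=\exp(-\int k\,dw)$, $s=\int h\,dw$ and $f(s)=he^w$. We construct $k$ together
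with two solutions of \eqref{eq:LV}.

Write $a=(1+\zeta)/w$ and $1/p=1+1/w+\sqrt k\,n$. Then
\begin{equation}\label{eq:control}
 \begin{gathered}
 \dot k=-\frac{1+\zeta}wk,\qquad
 \dot\xi=-\sqrt k\,n+2k(e^\xi-1)+\frac\zeta w,\\
 \dot n=\frac{\sqrt k}p(e^\xi-1)+\frac a2n+\frac1{w^2\sqrt k}.
 \end{gathered}
\end{equation}
By the Birkhoff normal form, a polynomial change of variables
$z=\xi+in+O(\xi^2+n^2)$ takes the conservative oscillator $\xi'=-n$,
$n'=e^\xi-1$ into
\[
 z'=i\bigl(1-|z|^2/24\bigr)z+O(|z|^4).
\]
The coefficient is the classical frequency shift
$\frac38\cdot\frac16-\frac5{12}\cdot\frac14=-\frac1{24}$ for the equation
$\xi''+\xi+\frac12\xi^2+\frac16\xi^3=0$; see \cite[\S28]{LL}.

Take two copies $(\xi_j,n_j)$, $j=1,2$, with normal coordinates
$z_j=|z_j|e^{i\Theta_j}$, and choose
\[
 \lambda_j=\log\frac{w^\theta|z_j|}{10^j},\qquad
 g_j=2\Bigl(\theta+\frac14+wk+\lambda_j\Bigr),\qquad
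 \zeta=-g_1\Rea z_1-g_2\Rea z_2 .
\]
This turns \eqref{eq:control} into a closed smooth system for $k$ and the two
copies. Start at a large $w_0$ with $w_0k=2/3$ and $\lambda_1=\lambda_2=0$.
Consider the maximal interval on which $|\lambda_j|<1$ and $0.6<wk<0.9$. Below,
$o(1)$ tends to zero as $w_0\to\infty$, uniformly on this interval.

On this interval $|z_j|\asymp w^{-\theta}$ and $\zeta=O(w^{-\theta})$. Hence
$\log(wk)$ has derivative $O(w^{-1-\theta})$, and $wk=2/3+o(1)$. Since
$\theta>1/6$, we have $\sqrt k\,|z_j|^4=o(w^{-1-\theta})$, and
\eqref{eq:control} gives
\[
 \dot z_j=i\sqrt k\Bigl(1-\frac{|z_j|^2}{24}\Bigr)z_j
 +\frac1w\Bigl(2wk\Rea z_j+\frac i2\Ima z_j+\zeta+o(w^{-\theta})\Bigr).
\]
Dividing by $z_j$ and taking imaginary and real parts, we get
\begin{align*}
 \dot\Theta_j&=\sqrt k\,\bigl(1-|z_j|^2/24\bigr)+O(1/w),\\
 w\dot\lambda_j&=\theta+2wk\cos^2\Theta_j+\tfrac12\sin^2\Theta_j
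 +\frac{\zeta\cos\Theta_j}{|z_j|}+o(1).
\end{align*}
In particular $\dot\lambda_j=O(1/w)$. By the choice of $g_j$, the last right side
equals $-\lambda_j+o(1)$ plus three terms $G\cos\Theta$. Here $\Theta$ is
$2\Theta_j$ or $\Theta_1\pm\Theta_2$, while $G=O(1)$ and $\dot G=O(1/w)$.

Because $|z_2|/|z_1|\ge10e^{-2}>1$, in each case $\dot\Theta=\Omega+O(1/w)$ with
$|\Omega|\ge cw^{-1/2-2\theta}$ and $\dot\Omega=O(|\Omega|/w)$. An integration by
parts gives
\[
 \int_{w_0}^wG\cos\Theta\,d\tau=O(w^{1/2+2\theta})=o(w),
\]
since $\theta<1/4$. Integrating $\frac d{dw}(w\lambda_j)$, we conclude that
$\lambda_j=o(1)$.

So for large $w_0$ the interval is $[w_0,\infty)$. Then $wa=1+O(w^{-\theta})$, and
$wk$ converges to a limit close to $2/3$. Since $z_1\ne z_2$, the two copies are
distinct singular solutions for the resulting $f$.
\end{proof}

\section{Nonlinearities of regular growth}\label{sec:examples}

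Put $\gamma=\log f$ and $\kappa=k/h^2$. Under $(f_2')$, differentiating
$\gamma'=(1-k)/h$ gives
\begin{equation}\label{eq:kappa}
 \gamma''=(1-k+a)\kappa\simeq\kappa,\qquad \frac{\dot\kappa}\kappa=2k-a,\qquad
 F(1-f'F)\simeq\frac{\gamma''}{f\gamma'^3}.
\end{equation}
Thus the integral conditions in Theorem~\ref{thm:class} concern the growth of
$\gamma''$.

\begin{proof}[Proof of Corollary~\ref{cor:hardy}]
We use two standard facts \cite{Ro}. A Hardy field can be enlarged so that it
contains $\R(s)$ and is closed under logarithms and primitives. Each of its
elements is eventually monotone, and so has a limit in $[-\infty,\infty]$.

If $\gamma(s)/s$ is bounded above, then \eqref{eq:super} fails and
Corollary~\ref{cor:global} gives an open family. So let $\gamma(s)/s\to\infty$.
Then $F<\infty$ and $w/s\to\infty$. The field contains $w$, $\log w$, $h$ and $k$,
and it is closed under $d/dw=h\,d/ds$.

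Since $h=ds/dw$ has a limit, $h\to0$. Hence $k>0$ eventually and
$\int^\infty k\,dw=\infty$. Since $\int^\infty h\,dw=\infty$, the limit of $wk$
is at most $1$. So $k$ is $O(1/w)$ and not integrable, which forces the limit of
$wa=-w\dot k/k$ to be $1$. This proves $(f_1)$ and $(f_2')$.

If an element $\psi$ of the field is bounded, then $w\dot\psi\to0$. Applying this
twice, starting with $\psi=wa$, shows that $a$ is itself a comparison function.
By \eqref{eq:kappa} and l'H\^opital's rule, $\gamma(s)/s^2\to\infty$ if and only
if $\kappa\to\infty$.

If $\kappa$ is bounded, its monotonicity gives
$\int^\infty(2k-a)_+\,dw<\infty$, and Theorem~\ref{thm:class}(ii) applies. If
$\kappa\to\infty$, then $2k>a$ eventually, so $(f_2)$ holds with $B\le2$. The
choice $\bar a=a$ gives $\delta=O(1/w)$. When $B=2$, the positive function $2-b$
tends to zero, so it eventually decreases. Also $\int^\infty(2-b)k\,dw=\infty$, so
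the monotone function $(2-b)(\log w)^2$ is unbounded and eventually increases.
Thus $(f_*)$ holds. In both cases Theorem~\ref{thm:class}(i) gives uniqueness.
\end{proof}

\begin{proposition}[The class of Kikuchi and Kumagai]\label{prop:KK}
Assume {\rm(G1)} and {\rm(G2)} of \cite{KK}: near infinity $\gamma$ is positive
and $C^5$, $\int^\infty ds/\gamma<\infty$, and $H=\gamma\gamma''/\gamma'^2$
satisfies
\[
 H\to1/q\quad(1\le q<\infty),\qquad
 |H^{(j)}|\le C(\gamma'/\gamma)^j\quad(j=1,2,3).
\]
Then $(f_1)$ and $(f_2)$ hold with $B=q$, and $\delta=O(w^{-1}\log w)$ for some
comparison function. Consequently there is exactly one singular solution if
$q<2$, and an open family if $q>2$.
\end{proposition}

\begin{proof}
For large $s$, $\gamma$ is convex because $H>0$, and it increases to infinity
because $1/\gamma$ is integrable. Use $t=\gamma(s)$ as a variable and put
$m=H/t$, so that $\partial_t\log\gamma'=m$. The hypotheses give
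$\partial_t^jH=O(t^{-j})$ for $j\le3$. Since $H$ converges, interpolation in the
variable $\log t$ gives $tH_t\to0$. Hence $A=-m_t/m=1/t-H_t/H$ is a comparison
function.

Changing variables in the integral $F$, we have
\[
 1-k=f'F=\int_0^\infty\exp\Bigl(-\tau-\int_t^{t+\tau}m\Bigr)\,d\tau .
\]
Taylor's formula, applied to this identity and to its $t$-derivative, yields
$k=m+O(t^{-2})$ and $k_t=m_t+O(t^{-3})$. Since $dt/dw=1-k$, we get
$t=w+O(\log w)$ and $wk\to1/q$. Moreover
\[
 a=-(1-k)\frac{k_t}k=A(t)+O(t^{-2})=A(w)+O(w^{-2}\log w).
\]
The conclusions follow from Theorem~\ref{thm:class} with $\bar a=A$.
\end{proof}

\begin{remark}\rm
By Corollary~\ref{cor:hardy}, the singular solution is unique for $e^{s^p}$ with
$p>2$, for $e^{s^2\log s}$, and for every iterate of the exponential of order at
least two. In all these cases
$u=\widehat u+O(f(\widehat u)F(\widehat u)/|\log r|)$. For $e^{s^p}$ with
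$p\le2$ there is an open family. The same is true of the critical nonlinearities
$s^{-3}e^{s^2}$ and $s(e^{s^2}-1)$, so the singular solutions found in
\cite{IRT,IKNW} are not the only ones.

The function $f(s)=s^s$ has $wk\to0$ and $\int^\infty ds/\gamma=\infty$, so it
lies outside the hypotheses of both \cite{FIRT26} and \cite{KK}. For it,
Theorem~\ref{thm:profile} and \eqref{eq:kappa} give a singular solution with
$u^{u+1}(\log u)^3\simeq4/r^2$.
\end{remark}

\end{document}
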